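\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\ed}{\mathrel{\|}}

\begin{document}

\title{A Divisibility Theorem for Formally Dual Pairs\\ in Cyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cohn, Kumar, Reiher and Sch\"urmann conjectured that the cyclic group $\Z_N$ contains a primitive formally dual pair only if $N=1$ or $N=4$. We prove that for any other primitive formally dual pair $S$ and $T$ in a cyclic group, there are distinct primes $p,q,r$ such that $p^2qr$ divides $|S|$ and $pq^2r$ divides $|T|$. In particular, $p^3q^3r^2$ divides $N$. This confirms the conjecture for all orders with at most two prime divisors, for all orders which are a prime power times a cube-free integer, and for all sets of square-free size. It also rules out the three open cases listed by Li, Pott and Sch\"uler. No self-conjugacy assumption or computer search is involved. The main tool is a sharp covering inequality, in which the differences missing from $S$ are compensated by the divisibility of the multiplicities of other differences. The conjecture in full generality remains open.

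\smallskip
\noindent \textbf{Keywords.} Character sum, cyclic group, even set, formal duality, formally dual pair, group ring, periodic configuration.

\noindent \textbf{Mathematics Subject Classification:} 05B10, 05B40, 52C17.
\end{abstract}

\section{Periodic configurations on the line and formal duality}\label{sec1}

A periodic configuration is a finite union of translates of a lattice in $\R^n$. In a numerical search for ground states of the Gaussian core model, Cohn, Kumar and Sch\"urmann \cite{CKS} found pairs of periodic configurations whose average pair sums obey the Poisson summation formula, although the configurations are not lattices. They called such pairs formally dual. Cohn, Kumar, Reiher and Sch\"urmann \cite{CKRS} reduced their classification to a problem in finite abelian groups.

Let $G$ be a finite abelian group, written multiplicatively, with character group $\wh G$. The \emph{weight enumerator} of a subset $S$ of a group is $\nu_S(x)=|\{(g,h)\in S\times S \mid gh^{-1}=x\}|$. For $S\subset G$ and $\chi\in\wh G$, we write $\chi(S)=\sum_{g\in S}\chi(g)$.

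\begin{definition}
Nonempty subsets $S\subset G$ and $T\subset\wh G$ form a formally dual pair in $G$, if
\begin{equation}\label{eqn-def}
|\chi(S)|^2=\frac{|S|^2}{|T|}\nu_T(\chi)\quad\text{for each }\chi\in\wh G.
\end{equation}
The pair is primitive, if neither $S$ nor $T$ lies in a coset of a proper subgroup.
\end{definition}

Configurations on the real line correspond to cyclic groups. A lattice gives the primitive pair in the trivial group, and the TITO configuration $2\Z\cup(2\Z+\frac12)$ gives a primitive pair in $\Z_4$. No further example is expected.

\begin{conjecture}\label{conj}{\rm\cite[p.~135]{CKRS}}
If $\Z_N$ contains a primitive formally dual pair, then $N\in\{1,4\}$.
\end{conjecture}

The conjecture was studied by Sch\"uler \cite{Sch}, Xia \cite{Xia}, Malikiosis \cite{Mal}, and Li, Pott and Sch\"uler \cite{LPS}. Their results leave it open for some orders with two prime divisors, such as $784$, and for some cube-free orders, such as $900$. In this paper, we prove the following.

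\begin{theorem}\label{thm-main}
Let $S$ and $T$ be a primitive formally dual pair in $\Z_N$, where $N\notin\{1,4\}$. Then there are distinct primes $p,q,r$, such that
$$
p^2qr \text{ divides } |S| \quad\text{and}\quad pq^2r \text{ divides } |T|.
$$
In particular, $p^3q^3r^2$ divides $N$.
\end{theorem}

\begin{corollary}\label{cor-main}
Let $N\notin\{1,4\}$. There is no primitive formally dual pair $S$ and $T$ in $\Z_N$ in any of the following cases.
\begin{itemize}
\item[(1)] $N$ has at most two prime divisors.
\item[(2)] $N=p^am$, where $p$ is a prime, $a\ge0$ and $m$ is cube-free.
\item[(3)] $|S|$ is square-free or has at most two prime divisors. This includes every $|S|<60$.
\end{itemize}
\end{corollary}

In Section~\ref{sec2}, we review the known cases of Conjecture~\ref{conj} and fix our notation. In Section~\ref{sec3}, we derive divisibility properties at one prime, including a size bound which holds in every abelian group with a cyclic Sylow subgroup of odd order (Theorem~\ref{thm-size}). In Section~\ref{sec4}, we combine the information from all primes into a covering inequality (Proposition~\ref{prop-cover}), which produces the primes $p$ and $q$ (Theorems~\ref{thm-two} and~\ref{thm-each}). In Section~\ref{sec5}, we produce the prime $r$ (Theorem~\ref{thm-third}) and complete the proof. Section~\ref{sec6} describes what remains open.

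\section{Known results and basic facts}\label{sec2}

For a prime $p$, we use $v_p$ to denote the $p$-adic valuation, and $p^a\ed n$ means $v_p(n)=a$. The prime $p$ is \emph{self-conjugate} modulo $N$, if some power of $p$ is congruent to $-1$ modulo $N/p^{v_p(N)}$. The principal earlier results are collected below.

\begin{proposition}\label{prop-known}
Conjecture~\ref{conj} is true in the following cases.
\begin{itemize}
\item[(1)] $N$ is a prime power {\rm\cite{Sch,Xia}}, or $N$ is square-free {\rm\cite[Theorem 4.8]{Xia}}.
\item[(2)] $N=p^aq$ or $N=p^2q^2$, for distinct primes $p,q$ {\rm\cite[Propositions 7.4, 7.7]{Mal}}.
\item[(3)] $N=p^aq^b$, apart from finitely many possible exceptions for each pair of primes $p,q$ {\rm\cite[Theorem 7.3]{Mal}}.
\item[(4)] Some prime divisor $p$ of $N$ is self-conjugate modulo $N$ and $v_p(N)\ne2$ {\rm\cite[Theorem 8.3]{Mal}, \cite[Theorem 5.8]{LPS}}.
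\item[(5)] $N\le1000$ and $N\notin\{600,784,900\}$ {\rm\cite[Remark 5.12]{LPS}}.
\end{itemize}
\end{proposition}

Further families of orders $p^aq^b$ are treated in \cite{Mal}, and further necessary conditions are given in \cite[Section 5]{LPS}. For later work, mostly on noncyclic groups, see \cite{KS,LP,Sch64}. Theorem~\ref{thm-main} contains (1), (2), (3) and (5), and removes all exceptions in (3) and (5). Our proof does not use Proposition~\ref{prop-known}.

From now on, $S$ and $T$ form a formally dual pair in $G$, with $s=|S|$ and $t=|T|$. We regard each $x\in G$ as a character of $\wh G$, so that $x(T)=\sum_{\chi\in T}\chi(x)$.

\begin{proposition}\label{prop-basic}
\quad
\begin{itemize}
\item[(1)] {\rm\cite[Theorem 2.8, Remark 2.10]{CKRS}} We have $|G|=st$ and
\begin{equation}\label{eqn-dual}
|x(T)|^2=\frac{t^2}{s}\nu_S(x)\quad\text{for each }x\in G.
\end{equation}
Hence, $S$ and $T$ can be interchanged in every statement.
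\item[(2)] {\rm\cite[Remark 2.8, Proposition 4.7]{LPS}} Each $|\chi(S)|^2$ is an integer, and $\nu_S(x)$ depends only on the subgroup generated by $x$.
\end{itemize}
\end{proposition}

If the pair is primitive, then no nonprincipal character $\chi$ is constant on $S$, so that $\nu_T(\chi)<t$ by \eqref{eqn-def}.

For $X\subset G$, we put $\nu_S(X)=\sum_{x\in X}\nu_S(x)$. Thus $\nu_S(G)=s^2$. The Sylow $p$-subgroup of $G$ is denoted by $G_p$, and $g_p$ is the component of $g$ in $G_p$. If $G$ is cyclic, then $H_d$ is its subgroup of order $d$, and $\nu_S(x)$ depends only on the order of $x$. We identify a subset with the sum of its elements in the group ring. For $A=\sum a_gg$ with complex coefficients, we put $A^*=\sum\ol{a_g}g^{-1}$. Finally, $\zeta_n$ is a primitive $n$-th root of unity and $\varphi$ is Euler's function.

We need a weighted form of the even sets of \cite{LPS}. Let $P$ be a cyclic group of prime power order $p^a>1$, and let $p\nmid n$. We call $A\in\Z[\zeta_n][P]$ \emph{even}, if $|\chi(A)|^2$ is rational for each $\chi\in\wh P$.

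\begin{lemma}\label{lem-even}
Let $A\in\Z[\zeta_n][P]$ be even, and let $\chi_j\in\wh P$ have order $p^j$. Then $|\chi_j(A)|^2$ is an integer depending only on $j$, and $p^a$ divides $\sum_{\chi\in\wh P}|\chi(A)|^2$. Moreover, every generator of $P$ has the same coefficient $\gamma(A)\in\Z$ in $AA^*$, and
\begin{equation}\label{eqn-gamma}
p^a\gamma(A)=|\chi_0(A)|^2-|\chi_1(A)|^2.
\end{equation}
\end{lemma}
\begin{proof}
The automorphisms of $\Q(\zeta_{np^a})$ fixing $\zeta_n$ commute with complex conjugation and permute the characters of order $p^j$ transitively. This gives the first assertion. By Fourier inversion, the coefficient of $g$ in $AA^*$ is $p^{-a}\sum_\chi|\chi(A)|^2\ol{\chi(g)}$, and it is an algebraic integer. Taking $g=1$ gives the second assertion. If $g$ is a generator, then the sum of $\chi(g)$ over the characters of order $p^j$ is $1$, $-1$ or $0$, according as $j=0$, $j=1$ or $j\ge2$. This gives \eqref{eqn-gamma}, and hence $\gamma(A)\in\Z$.
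\end{proof}

\section{Divisibility at a cyclic Sylow subgroup}\label{sec3}

We begin with a preparatory lemma. The device of projecting and then dividing by $p$ goes back to Turyn \cite{Tur} and is closely related to Ma's Lemma \cite{Ma}. It also appears in the recent manuscript \cite{OAI} on circulant Hadamard matrices.

\begin{lemma}\label{lem-descent}
Let $P$ be cyclic of order $p^a$ with $a\ge2$, and let $A\in\Z[P]$ be even. Suppose that one of the following holds.
\begin{itemize}
\item[(1)] $p$ is odd and divides $\chi_0(A)$.
\item[(2)] $p^2$ divides $|\chi_a(A)|^2$.
\end{itemize}
Then the image of $A$ in the quotient of $P$ of order $p^{a-1}$ equals $pA'$, where $A'$ is even and has integer coefficients. Moreover, $\gamma(A)=p\gamma(A')$.
\end{lemma}
\begin{proof}
Write $A=f(g)$, where $g$ generates $P$ and $f\in\Z[X]$. Put $\zeta=\chi_a(g)$, $\pi=1-\zeta$ and $e=(p-1)p^{a-1}$. In $\Z[\zeta]$, the ideal $(\pi)$ is prime, it is invariant under complex conjugation, and $(\pi)^e=(p)$.

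In case (1), we have $f(\zeta)\equiv f(1)\equiv0\pmod\pi$. Hence, the rational integer $|f(\zeta)|^2$ is divisible by $p$, and $\pi^{e/2}$ divides $f(\zeta)$. In case (2), $\pi^e$ divides $f(\zeta)$. In both cases, $\pi^{p^{a-1}}$ divides $f(\zeta)$. Since
$$
\Z[\zeta]/(\pi^{p^{a-1}})\cong\F_p[X]/\big((X-1)^{p^{a-1}}\big)=\F_p[X]/(X^{p^{a-1}}-1),
$$
the image of $A$ has the form $pA'$ with $A'$ integral. The character values of $pA'$ are among those of $A$, so $A'$ is even. By \eqref{eqn-gamma}, we have $p^a\gamma(A)=p^2\cdot p^{a-1}\gamma(A')$.
\end{proof}

Iterating the lemma gives a restriction on the sizes, in which $G$ need not be cyclic.

\begin{theorem}\label{thm-size}
Let $S$ and $T$ be a primitive formally dual pair in an abelian group $G$. Let $p$ be an odd prime such that $G_p$ is cyclic and $p^l\ed t$, with $l\ge1$. Then $p^{2l}$ divides $t-\nu_T(\chi)$ for each $\chi\in\wh G$ of order $p$. In particular, $t\ge p^{2l}$.
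\end{theorem}
\begin{proof}
Let $p^k\ed s$, so that $|G_p|=p^{k+l}$. The element $A=\sum_{g\in S}g_p\in\Z[G_p]$ is even and $\chi_0(A)=s$. Since $l\ge1$, Lemma~\ref{lem-descent}(1) can be applied $k$ times in succession, which gives $p^k\mid\gamma(A)$. By \eqref{eqn-def} and \eqref{eqn-gamma},
$$
\frac{s^2}{t}\big(t-\nu_T(\chi)\big)=s^2-|\chi(S)|^2=p^{k+l}\gamma(A).
$$
Therefore, $v_p(t-\nu_T(\chi))\ge(2k+l)-(2k-l)=2l$. By primitivity, $0<t-\nu_T(\chi)\le t$.
\end{proof}

\begin{remark}
Theorem~\ref{thm-size} excludes sets of size $6$ in $\Z_2^2\times\Z_9$ and in $\Z_2\times\Z_8\times\Z_3$. In \cite[Appendix A]{LPS}, these two cases were settled by computer search.
\end{remark}

The next lemma shows that zeros of $\nu_S$ force other values of $\nu_S$ to be divisible by a prime. The principle that vanishing character sums cause divisibility is familiar from the theory of tilings \cite{CM}, whose methods were brought to formal duality in \cite{Mal}.

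\begin{lemma}\label{lem-local}
Let $G$ be cyclic of order $N$, let $\ell$ be a prime divisor of $N$, and let $y\in G$ have order prime to $\ell$.
\begin{itemize}
\item[(1)] If $\ell\nmid t$, then $|G_\ell|^2$ divides $\nu_S(yG_\ell)$.
\item[(2)] Let $\ell\ed s$, $\ell\mid t$ and $e\in\{1,2\}$. If $\nu_S$ vanishes on $y(G_\ell\sm H_{\ell^e})$, then $\ell^{3-e}$ divides $\nu_S(yH_\ell)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\ell^a\ed N$ and let $P$ be the Sylow $\ell$-subgroup of $\wh G$. Its character group is $G_\ell$. Let $\rho:\wh G\to P$ be the projection, and define
$$
F=\sum_{\chi\in T}\chi(y)\rho(\chi)\in\Z[\zeta_{N/\ell^a}][P].
$$
For $x\in G_\ell$, we have $x(F)=(xy)(T)$. By \eqref{eqn-dual}, $F$ is even and
\begin{equation}\label{eqn-F}
\nu_S(xy)=\frac{s}{t^2}|x(F)|^2.
\end{equation}

(1) Here $v_\ell(s/t^2)=a$. We sum \eqref{eqn-F} over $x\in G_\ell$ and apply Lemma~\ref{lem-even}.

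(2) Here $a\ge2$ and $v_\ell(s/t^2)=3-2a$. By \eqref{eqn-F}, we have $x(F)=0$ whenever $x$ is nonprincipal on the subgroup $Q\leqslant P$ of order $\ell^{a-e}$. By Fourier inversion, the coefficients of $F$ are constant on the cosets of $Q$. Thus, the image of $F$ in $P/Q$ is $\ell^{a-e}F'$, for an even element $F'\in\Z[\zeta_{N/\ell^a}][P/Q]$. For $x\in H_{\ell^e}$, we obtain
$$
\nu_S(xy)=\kappa|x(F')|^2,\quad\text{where }\kappa=\frac{s\ell^{2a-2e}}{t^2}\text{ and }v_\ell(\kappa)=3-2e.
$$
If $e=1$, then summing over $x\in H_\ell$ and applying Lemma~\ref{lem-even} gives $\ell^2\mid\nu_S(yH_\ell)$. If $e=2$ and $h$ has order $\ell$, then \eqref{eqn-gamma} shows that $\nu_S(y)-\nu_S(hy)=\kappa\ell^2\gamma(F')$ is divisible by $\ell$. Hence, so is $\nu_S(yH_\ell)=\nu_S(y)+(\ell-1)\nu_S(hy)$.
\end{proof}

\section{A covering inequality and critical primes}\label{sec4}

In the rest of the paper, $G$ is cyclic of order $N$. Let $u_S$ be the largest divisor of $s$ prime to $t$, and let $u_T$ be the largest divisor of $t$ prime to $s$. We write
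$$
s=s_0u_S,\qquad t=t_0u_T,\qquad N_0=s_0t_0,\qquad U=H_{u_Su_T}.
$$
The integers $N_0$, $u_S$, $u_T$ are pairwise coprime, and the prime divisors of $N_0$ are the common prime divisors of $s$ and $t$. By Lemma~\ref{lem-local}(1),
\begin{equation}\label{eqn-u}
u_S^2\mid\nu_S(zH_{u_S})\quad\text{for each }z\in G.
\end{equation}

\begin{definition}
A prime $p$ is $S$-critical if $p^2\mid s$ and $p\mid t$, and $T$-critical if $p^2\mid t$ and $p\mid s$. It is critical if it is $S$-critical or $T$-critical, that is, if $p^3\mid N_0$.
\end{definition}

\subsection{The covering inequality}

Write $G=P\times K$, where either $P$ is trivial, or $P=G_p$ for a prime $p\mid N_0$. Let $m$ be the product of the primes which divide both $N_0$ and $|K|$, and put $B=H_mU\leqslant K$. The following lower bound is attained by subgroups, however many primes divide $m$.

\begin{proposition}\label{prop-cover}
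Suppose that no prime divisor of $m$ is $S$-critical. Let $x\in P$ satisfy $\nu_S(xB)>0$, and let $M$ be a divisor of $|P|$ which divides $\nu_S(xyB)$ for each $y\in K$. Then
\begin{equation}\label{eqn-cover}
\nu_S(xK)\ge M(mu_S)^2.
\end{equation}
If equality holds and $\ell$ is an odd prime divisor of $m$, then $\nu_S(xy)=0$ for each $y\in K$ whose order is divisible by $\ell^3$.
\end{proposition}
\begin{proof}
The group $K/B$ is cyclic, and its order $n$ has the same prime divisors as $m$. For $d\mid n$, put $b(d)=\nu_S(xyB)$, where $yB\in K/B$ has order $d$. This does not depend on $y$. Indeed, the automorphisms of $K$ permute the elements of order $d$ in $K/B$ transitively, and $\nu_S$ is invariant under automorphisms of $G$. For $d\nmid n$, put $b(d)=0$. Then
$$
\nu_S(xK)=\sum_{d\mid n}\varphi(d)b(d),\qquad b(1)>0.
$$
By the hypothesis and \eqref{eqn-u}, each $b(d)$ is divisible by $Mu_S^2$. For $d\mid n$ and a prime $\ell\mid m$, we also have the following.
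\begin{itemize}
\item[(a)] If $\ell\mid d$, then $\ell\mid b(d)$.
\item[(b)] If $\ell\nmid d$ and $b(d\ell^j)=0$ for all $j\ge2$, then $\ell\mid b(d)$.
\item[(c)] If $\ell\nmid d$ and $b(d\ell^j)=0$ for all $j\ge1$, then $\ell^2\mid b(d)$.
\end{itemize}
In case (a), the order of each element of $xyB$ is divisible by $\ell^2$, and so it is unchanged under multiplication by $H_\ell$. Hence, $\nu_S$ is constant on each coset of $H_\ell$ in $xyB$. In cases (b) and (c), the set $xyB$ is a disjoint union of cosets $zH_\ell$, with $z$ of order prime to $\ell$. If $g\in G_\ell$ has order $\ell^{j+1}$, then $\nu_S(zg)\le b(d\ell^j)$. Thus, (b) and (c) follow from Lemma~\ref{lem-local}(2), with $e=2$ and $e=1$, respectively.

For each divisor $r$ of $m$, let $\delta(r)$ be the largest integer $d$ such that $b(d)>0$ and every prime $\ell$ with $\ell\ed d$ divides $r$. It exists because $d=1$ qualifies. Fix $d$ in the image of $\delta$. Let $d_1$ be the product of the primes $\ell$ with $\ell\ed d$, let $d_2$ be the product of the primes $\ell$ with $\ell^2\mid d$, and let $d_0$ be the product of the primes $\ell\mid m$ satisfying the hypothesis of (c).

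Suppose $\delta(r)=d$, and let $\ell\mid m$ be a prime not dividing $d$. By the maximality of $d$, we have $b(d\ell^j)=0$ for all $j\ge2$, and also for $j=1$ if $\ell\mid r$. This has two consequences. First, by (a), (b) and (c), the positive integer $b(d)$ is divisible by $Mu_S^2md_0$. Second, we have $d_1\mid r$ and $r\mid d_0d_1d_2$. Since $\varphi(\ell^j)\ge\ell$ for $j\ge2$, it follows that
\begin{equation}\label{eqn-fibre}
\sum_{r:\,\delta(r)=d}\varphi(r)\le\varphi(d_1)d_0d_2\le d_0\varphi(d).
\end{equation}
Summing over the image of $\delta$, we conclude that
$$
\nu_S(xK)\ge Mu_S^2m\sum_{d\in\operatorname{im}\delta}d_0\varphi(d)\ge Mu_S^2m\sum_{r\mid m}\varphi(r)=M(mu_S)^2.
$$

Suppose equality holds. Then each $d$ with $b(d)>0$ lies in the image of $\delta$ and gives equality in \eqref{eqn-fibre}. As $\varphi(\ell^j)>\ell$ for odd $\ell$ and $j\ge2$, such a $d$ is not divisible by the square of an odd prime. If $\ell\mid m$ and $\ell^3$ divides the order of $y$, then $\ell^2$ divides the order of $yB$. The last assertion follows.
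\end{proof}

\subsection{Existence of critical primes}

We now apply the covering inequality to both $S$ and $T$. As in the treatment of subgroup chains in \cite[Proposition 4.12]{LPS}, the two resulting bounds are compatible only if both are equalities.

\begin{theorem}\label{thm-two}
Let $S$ and $T$ be a primitive formally dual pair in a cyclic group, with $N_0\notin\{1,4\}$. Then there are at least two critical primes.
\end{theorem}
\begin{proof}
Suppose otherwise. If there is a critical prime, we call it $p$. If there is none, then $N_0$ is the square of a square-free integer greater than $2$, and we let $p$ be an odd prime divisor of $N_0$. Let $p^a\ed N$ and $p^k\ed s$. Then $a\ge2$, $k\ge1$, and $a\ge3$ if $p=2$.

We use the notation of Proposition~\ref{prop-cover} with $P=G_p$. Then
$$
s=p^kmu_S,\qquad t=p^{a-k}mu_T,\qquad |G/B|=p^am.
$$
Let $B'$ be the subgroup of $\wh G$ of order $|B|$, which plays the role of $B$ for the set $T$. Let $p^i$ be the largest order of an element $x\in P$ with $\nu_S(xB)>0$, and fix such an $x$ of order $p^i$. Likewise, let $p^j$ be the largest order of an element $\xi\in(\wh G)_p$ with $\nu_T(\xi B')>0$.

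We first bound $\nu_S(xK)$ from below. A character $\chi$ of $G/B$ has order dividing $p^am$, so it lies in $\xi B'$, where $\xi$ is its $p$-component. If $\chi$ is nonprincipal on the subgroup $L\leqslant G/B$ of order $p^{a-j}$, then $\xi$ has order greater than $p^j$. Hence $\nu_T(\chi)=0$, and $\chi(S)=0$ by \eqref{eqn-def}. Therefore, the image of $S$ in $\Z[G/B]$ has the form $LY$ with $Y\in\Z[G/B]$, and the image of $SS^*$ is $p^{a-j}LYY^*$. The coefficients of the latter image are the numbers $\nu_S(zB)$. Thus, Proposition~\ref{prop-cover} applies with $M=p^{a-j}$, and gives
\begin{equation}\label{eqn-lower}
\nu_S(xK)\ge p^{a-j-2k}s^2.
\end{equation}

Next, let $H=\langle x\rangle$ and $A=\sum_{g\in S}g_p$. The coefficient of $z\in P$ in $AA^*$ is $\nu_S(zK)$. We claim that
\begin{equation}\label{eqn-upper}
p^i\nu_S(xK)\le\nu_S(HK)\le s^2.
\end{equation}
This is clear if $i=0$. Otherwise, let $\eta$ be a character of $H$ of order $p$. The sum $\sum_{z\in H}\nu_S(zK)\eta(z)$ is the average of $|\chi(A)|^2$ over the extensions $\chi$ of $\eta$ to $P$, so it is nonnegative. Moreover, $\eta(z)\ne1$ only if $z$ generates $H$, and then $\nu_S(zK)=\nu_S(xK)$. Hence,
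$$
\nu_S(HK)\ge\sum_{z\in H}\nu_S(zK)(1-\eta(z))=\nu_S(xK)\sum_{z\in H}(1-\eta(z))=p^i\nu_S(xK),
$$
which proves the claim.

By \eqref{eqn-lower} and \eqref{eqn-upper}, we have $a+i-j\le2k$. Interchanging $S$ and $T$ gives $a+j-i\le2(a-k)$. Adding these inequalities yields $2a\le2a$, so both are equalities. Consequently, equality holds throughout \eqref{eqn-upper}. From $\nu_S(HK)=s^2$, we see that $S$ lies in a coset of $HK$, and primitivity forces $i=a$. By symmetry, $j=a$. Hence $a=2k$, and
$$
\gamma(A)=\nu_S(xK)=s^2/p^{2k}
$$
is prime to $p$.

If $p$ is odd, this contradicts Lemma~\ref{lem-descent}(1), since $p$ divides $\chi_0(A)=s$. If $p=2$, then $k\ge2$, and $2^k$ divides every $|\chi(S)|^2$ by \eqref{eqn-def}. This contradicts Lemma~\ref{lem-descent}(2).
\end{proof}

The equality case of Proposition~\ref{prop-cover} shows that critical primes occur on both sides.

\begin{theorem}\label{thm-each}
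Let $S$ and $T$ be a primitive formally dual pair in a cyclic group, with $N_0\notin\{1,4\}$. Then there is an $S$-critical prime and there is a $T$-critical prime.
\end{theorem}
\begin{proof}
By symmetry, it suffices to prove the first assertion. Suppose that no prime is $S$-critical. We apply Proposition~\ref{prop-cover} with $P$ trivial, $x=1$ and $M=1$. Since $s=mu_S$ and $\nu_S(G)=s^2$, equality holds in \eqref{eqn-cover}. Thus, for an odd prime $\ell\mid N_0$, no $y$ with $\nu_S(y)>0$ has order divisible by $\ell^3$. By primitivity, these elements generate $G$, so $\ell^3\nmid N$. Hence, only the prime $2$ can be critical, which contradicts Theorem~\ref{thm-two}.
\end{proof}

\section{Pairs whose sizes have few common prime divisors}\label{sec5}

In this section, $S$ and $T$ form a primitive formally dual pair in the cyclic group
$$
G=H_{N_0}\times H_{u_S}\times H_{u_T}.
$$
When $N_0>1$, we define a graph $\Gamma_S$ on the vertex set $S$. Two vertices $g,h$ are adjacent if the $H_{N_0}$-component of $gh^{-1}$ generates $H_{N_0}$. Equivalently, $g$ and $h$ have distinct images in the quotient $\Z_p$ of $G$, for each prime $p\mid N_0$. For a generator $x$ of $H_{N_0}$, put
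\begin{equation}\label{eqn-sigma}
\sigma_S=\frac{\nu_S(xU)}{u_S^2}=\sum_{y\in H_{u_T}}\frac{\nu_S(xyH_{u_S})}{u_S^2}.
\end{equation}
By \eqref{eqn-u} and Proposition~\ref{prop-basic}(2), each summand is a nonnegative integer, which depends only on the order of $y$ and not on the choice of $x$. The proportion of adjacent pairs in $S\times S$ is
\begin{equation}\label{eqn-w}
w_S=\frac{\varphi(N_0)u_S^2\sigma_S}{s^2}=\frac{\varphi(N_0)}{N_0}\cdot\frac{t_0}{s_0}\cdot\sigma_S.
\end{equation}
We define $\Gamma_T$, $\sigma_T$ and $w_T$ in the same way.

\begin{lemma}\label{lem-graph}
Suppose that $\sigma_S=1$ and $\Gamma_S$ is connected. If $u_T$ is odd, or if $\Gamma_S$ contains a triangle, then $u_T=1$.
\end{lemma}
\begin{proof}
Exactly one element $y$ contributes to \eqref{eqn-sigma}. Since $y^{-1}$ has the same order, $y^2=1$. For all adjacent $g,h$, the $H_{u_T}$-component of $gh^{-1}$ equals $y$. A triangle therefore gives $y^3=1$. Under either hypothesis, we obtain $y=1$. As $\Gamma_S$ is connected, all elements of $S$ have the same $H_{u_T}$-component. By primitivity, $u_T=1$.
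\end{proof}

\begin{proposition}\label{prop-small}
If $N_0\in\{1,4\}$, then $N=N_0$.
\end{proposition}
\begin{proof}
The case $N_0=1$ is \cite[Theorem 4.8]{Xia}, and we include the argument. Here $s$ and $t$ are coprime, so $t$ divides each $\nu_T(\chi)$ by \eqref{eqn-def}. By primitivity, $\nu_T(\chi)=0$ for each nonprincipal $\chi$. Hence $t=1$, and $s=1$ by symmetry.

Let $N_0=4$, so that $s_0=t_0=2$. By primitivity, $\Gamma_S$ is a complete bipartite graph with two nonempty parts. Thus, it is connected and $0<w_S\le\frac12$. By \eqref{eqn-w}, we have $\sigma_S=1$. Lemma~\ref{lem-graph} gives $u_T=1$, and $u_S=1$ by symmetry.
\end{proof}

We proceed to the case of two primes. The first step of the proof, that $\Gamma_S$ has an edge, is the observation in \cite[Lemma 7.1]{Mal}. The subsequent counting is also in the spirit of \cite{Mal}, but the results of Section~\ref{sec3} take the place of the field descent used there.

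\begin{theorem}\label{thm-third}
For a primitive formally dual pair in a cyclic group, $N_0$ does not have exactly two prime divisors.
\end{theorem}
\begin{proof}
Suppose $N_0=p^aq^b$, where $p<q$ are primes and $a,b\ge2$. We assign to each element of $S$ its two coordinates in the quotient $\Z_p\times\Z_q$. Two vertices of $\Gamma_S$ are adjacent if and only if they differ in both coordinates. By primitivity, some $g,h\in S$ differ in the first coordinate. If they agree in the second, then some element of $S$ differs from both in the second coordinate, and it is adjacent to $g$ or to $h$. Hence $\sigma_S\ge1$, and likewise $\sigma_T\ge1$. We distinguish two cases.

\smallskip
Case I: $p$ is odd. By symmetry, we may assume $t_0\ge s_0$. By \eqref{eqn-w},
$$
1\ge w_S\ge\frac23\cdot\frac45\cdot\sigma_S=\frac{8}{15}\sigma_S.
$$
Thus, $\sigma_S=1$ and $w_S>\frac12$. The graph $\Gamma_S$ has more than $s^2/4$ edges, so it contains a triangle by Mantel's theorem. Any vertex shares its first coordinate with at most one vertex of this triangle, and the same holds for the second coordinate. Hence, it is adjacent to a vertex of the triangle, and $\Gamma_S$ is connected.

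By Lemma~\ref{lem-graph}, $u_T=1$, that is, $t=p^kq^l$ with $k,l\ge1$. Theorem~\ref{thm-size} gives $t\ge p^{2k}$ and $t\ge q^{2l}$. Therefore $p^k=q^l$, which is impossible.

\smallskip
Case II: $p=2$. Now $\Gamma_S$ and $\Gamma_T$ are bipartite, so that $w_S,w_T\le\frac12$. By \eqref{eqn-w},
$$
\sigma_S\sigma_T=\Big(\frac{2q}{q-1}\Big)^2w_Sw_T\le\frac94.
$$
Thus, $\sigma_S,\sigma_T\in\{1,2\}$. By symmetry, we may assume $v_q(s)\ge v_q(t)$. Then $q$ divides every $|\chi(S)|^2$ by \eqref{eqn-def}. In particular, $q$ divides the integer $\varepsilon(S)$, where $\varepsilon\in\wh G$ is the character of order $2$. Consider the elements
$$
A_+=\sum_{g\in S}g_q,\qquad A_-=\sum_{g\in S}\varepsilon(g)g_q
$$
of $\Z[G_q]$. Their character values are character values of $S$, so both are even. Their coefficient sums are $s$ and $\varepsilon(S)$. By Lemma~\ref{lem-descent}(1), $q$ divides both $\gamma(A_+)$ and $\gamma(A_-)$.

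Fix a generator $z$ of $G_q$. The difference $\gamma(A_+)-\gamma(A_-)$ is twice the number of pairs $(g,h)\in S\times S$ with $(gh^{-1})_q=z$ and $\varepsilon(gh^{-1})=-1$. These conditions say that $gh^{-1}\in xU$, where $x$ is one of the $2^{a-1}$ generators of $H_{N_0}$ with $x_q=z$. Hence,
$$
\gamma(A_+)-\gamma(A_-)=2^au_S^2\sigma_S.
$$
The right-hand side is prime to $q$, which is a contradiction.
\end{proof}

Now we are ready to prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Since $N\notin\{1,4\}$, Proposition~\ref{prop-small} gives $N_0\notin\{1,4\}$. By Theorem~\ref{thm-each}, the set of $S$-critical primes and the set of $T$-critical primes are both nonempty. By Theorem~\ref{thm-two}, their union has at least two elements. Hence, we can choose an $S$-critical prime $p$ and a $T$-critical prime $q\ne p$. Both divide $N_0$, so $N_0$ has a third prime divisor $r$ by Theorem~\ref{thm-third}. Each of $p,q,r$ divides both $s$ and $t$. Therefore, $p^2qr\mid s$, $pq^2r\mid t$, and $p^3q^3r^2$ divides $st=N$.
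\end{proof}

Corollary~\ref{cor-main} is an immediate consequence.

\begin{remark}
Conjecture~\ref{conj} holds for all $N\le10^4$. Indeed, Theorem~\ref{thm-main} leaves only
$$
(N,s,t)\in\{(5400,60,90),\ (9000,60,150)\},
$$
up to interchanging $S$ and $T$. The second case contradicts Theorem~\ref{thm-size}, since $150<5^4$. In the first case, Theorem~\ref{thm-size} gives $\nu_T(\chi)=9$ for $\chi$ of order $3$, so that $|\chi(S)|^2=360$. This is impossible, because $5$ is inert in $\Z[\zeta_3]$ and $5\ed360$.
\end{remark}

\begin{remark}
Let $\mathcal P\subset\R$ be a disjoint union of $k$ translates of a lattice, and suppose that $\mathcal P$ has a formal dual. We apply the reduction of \cite[Corollary 2.6, Theorem 2.8]{CKRS} with the full period lattices of both configurations. This gives a formally dual pair in a cyclic group, in which $|S|$ divides $k$ and neither set has a nontrivial period. By \eqref{eqn-def} and \eqref{eqn-dual}, such a pair is primitive. Hence, if $k$ is square-free or has at most two prime divisors, then $\mathcal P$ is a lattice or the TITO configuration, up to translation and scaling.
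\end{remark}

\section{Concluding remarks}\label{sec6}

We have shown that a counterexample to Conjecture~\ref{conj} must have order divisible by $p^3q^3r^2$ for three distinct primes. We have not proved the conjecture for all such orders. The argument stops at Lemma~\ref{lem-local}(2). If $\ell^2\ed s$ and $\nu_S$ vanishes on $y(G_\ell\sm H_{\ell^3})$, then the same computation gives $v_\ell(\kappa)=0$, which is one factor of $\ell$ short of what the covering inequality needs. In Theorem~\ref{thm-two}, the loss at one critical prime is recovered from the dual set. We do not know how to do this at several critical primes at once. The following problems seem to be the natural next steps.
\begin{itemize}
\item[(1)] Prove Conjecture~\ref{conj} for all $N$ with three prime divisors.
\item[(2)] Prove Conjecture~\ref{conj} for $N=p^aq^bm$ with $m$ cube-free. This would unify the first two parts of Corollary~\ref{cor-main}.
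\item[(3)] Can an abelian group with a nontrivial cyclic Sylow subgroup of odd order contain a primitive formally dual pair? A negative answer would imply Conjecture~\ref{conj}, and Theorem~\ref{thm-size} is a step in this direction.
\end{itemize}

\end{document}
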